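\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\ETH}{\ensuremath{\mathrm{ETH}^*}}

\title[Partition functions of medians with arbitrary weights]{The complexity of computing and approximating partition functions of optimal Hamming medians with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the partition function of the optimal medians of binary strings under Hamming distance. With the factorial weight it counts most parsimonious scenarios on a star tree. Mikl\'os and Smith proved this case \#P-complete and asked whether it can be approximated. We show that approximation within $2^{L^{1-\epsilon}}$ is NP-hard on inputs of size $L$, that the exponent is optimal, and that there is no FPRAS or FPAUS unless RP=NP. More generally, we treat all non-negative rational weight functions computable in polynomial time. Under an almost-everywhere form of the Exponential Time Hypothesis, we determine exactly which of them give a polynomial time problem, which give a \#P-hard problem, and which give a problem that is NP-hard to approximate. The algorithms and the reductions are unconditional.
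\end{abstract}

\maketitle

\section{The Partition Function}

Let $B=\{\nu_1,\ldots,\nu_m\}$ be a multiset of strings in $\{0,1\}^\ell$, and call $L=m\ell\geq2$ its \emph{size}. A \emph{median} is a string $\mu$ minimizing $\sum_i H(\nu_i,\mu)$, where $H$ is the Hamming distance. A coordinate is \emph{ambiguous} if exactly half of the $\nu_i$ have a one there. The set $\M(B)$ of medians consists of the strings which follow the majority on all other coordinates.

A \emph{weight function} is a map $f:\{0,1,2,\ldots\}\to\mathbb{Q}_{\geq0}$ such that $f(x)$ can be computed in time polynomial in $x$. For fixed $f$, the \emph{weight} of a median and the partition function are
\[w(\mu)=\prod_{i\in[m]}f(H(\nu_i,\mu)),\qquad Z(B,f)=\sum_{\mu\in\M(B)}w(\mu).\]

The value $Z(B,x!)$ counts the ways to choose a median and to order the mutations leading from it to each $\nu_i$. These choices are the most parsimonious scenarios on a star tree for substitutions in sequences. The same count arises in the Single Cut-or-Join model of genome rearrangement \citep{FM} when the coordinates stand for adjacencies with no common extremity.

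The main theorem of \citet{MS} is that computing $Z(B,x!)$ is \#P-complete. They also ruled out an FPRAS, unless RP=NP, for strictly log-concave weights for which a certain ratio of eight values stays away from $1$. They left open the approximation of $Z(B,x!)$, and of log-convex weights in general. The factorial case is still listed as unknown by \citet[Table 1]{Bailey}. On binary trees, hardness of approximation was proved by \citet{MKT}.

We settle the factorial case as part of a classification of all weight functions. The complexity is governed by a local quantity $\delta(x)$, the \emph{defect}. For positive $f$, it measures how far $f(x)f(x+4)/f(x+2)^2$ is from $1$.
\begin{itemize}
\item If $\delta$ is eventually zero, then $Z(B,f)$ can be computed in polynomial time.
\item If $\delta(x)>0$ on a polynomially dense set, then computing $Z(B,f)$ is \#P-hard.
\item If $\delta(x)\geq x^{-O(1)}$ on a polynomially dense set, as for $x!$, then approximating $Z(B,f)$ within $2^{L^{1-\epsilon}}$ is NP-hard.
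\end{itemize}
Under the hypothesis in Definition~\ref{def:eth}, each of the three conditions is also necessary. Under the same hypothesis, an FPRAS requires $\delta$ to decay exponentially, and for positive log-concave weights such decay is sufficient.

Section~\ref{sec:cc} collects the results we quote, and Section~\ref{sec:setup} defines the defect and the basic constructions. Section~\ref{sec:exact} classifies exact computation. Section~\ref{sec:setup2} develops the main tool for approximation, which in effect allows a string to occur with negative multiplicity. It is applied to general weights in Section~\ref{sec:approx} and to the factorial in Section~\ref{sec:fact}.

\section{Computational complexity}\label{sec:cc}

Hardness refers to polynomial time Turing reductions. A number $\hat Z$ approximates $Z$ \emph{within $\rho$} if $Z/\rho\leq\hat Z\leq\rho Z$. Implied constants may depend on $f$.

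\begin{defn}
An \emph{FPRAS} approximates $Z(B,f)$ within $1+\epsilon$, with probability at least $3/4$, in time polynomial in $L$ and $1/\epsilon$. A \emph{sampler} takes $B$ with $Z(B,f)>0$ and returns a median whose distribution is within total variation distance $1/4$ of $w(\mu)/Z(B,f)$.
\end{defn}

A fully polynomial almost uniform sampler (FPAUS) of most parsimonious scenarios gives a polynomial time sampler for $f(x)=x!$.

\begin{defn}
Let $G=(V,E)$ be a loopless multigraph of \emph{size} $\sigma=|V|+|E|$, and let $1\leq K\leq|E|$. For $s\in\{\pm1\}^V$, let $\cut(s)$ be the number of edges $ij$ with $s_i\neq s_j$. Write $\#(G,K)$ for the number of $s$ with $\cut(s)\geq K$.
\end{defn}

\begin{thm}[\citealp{GJS}; \citealp{Pap}]\label{thm:cut}
Deciding whether $\#(G,K)>0$ is NP-complete. The reduction from 3SAT takes a formula with $k$ clauses to a graph of size at most $c_0k$, where $c_0$ is a constant.
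\end{thm}

\begin{thm}[\citealp{JS}]\label{thm:countcut}
Counting maximum cuts, and hence computing $\#(G,K)$, is \#P-hard.
\end{thm}

\begin{thm}[\citealp{EK}]\label{thm:quad}
The zeros in $\mathbb{F}_2^n$ of a polynomial of degree at most two can be counted in polynomial time.
\end{thm}

We use the following randomized, almost-everywhere form of the Exponential Time Hypothesis \citep{IPZ}. The almost-everywhere form is used because a general weight function may be hard only at very rare input sizes.

\begin{defn}[\ETH]\label{def:eth}
\ETH{} asserts that there is an $\eta>0$ with the following property. For every bounded-error randomized algorithm for 3SAT and all sufficiently large $k$, the worst-case running time on formulas with at most $k$ clauses exceeds $2^{\eta k}$.
\end{defn}

\begin{defn}
A set of integers is \emph{polynomially dense} if, for some constant $c$, it meets $[x,x^c]$ for all sufficiently large $x$.
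\end{defn}

\section{Set-up for general weight functions}\label{sec:setup}

\subsection{The defect}
Put $\phi(x)=\log f(x)$ when $f(x)>0$, and $\phi(x)=0$ otherwise. For $z>0$, put $\langle z\rangle=\max\{z,1/z\}-1$, so that $|\log z|=\log(1+\langle z\rangle)\leq\langle z\rangle$.

\begin{defn}\label{def:defect}
The \emph{defect} $\delta(x)$ is $\infty$ if exactly one of $f(x)$, $f(x+4)$ is zero, and it is $0$ if both are zero. If both are positive, then
\[\delta(x)=\begin{cases}\left\langle\dfrac{f(x)f(x+4)}{f(x+2)^2}\right\rangle&\text{if }f(x+2)>0,\\[2.5ex]
\displaystyle\max_q\left\langle\dfrac{f(x)f(x+q+4)}{f(x+4)f(x+q)}\right\rangle&\text{if }f(x+2)=0.\end{cases}\]
The maximum is over $q\in\{1,3,4\}$ with $f(x+q)f(x+q+4)>0$, and an empty maximum is $0$.
\end{defn}

\begin{defn}
A function $g:\mathbb{Z}\to\mathbb{Q}_{\geq0}$ is \emph{elementary} if it has one of the following forms, with real $\alpha_j\geq0$ and $b,b_j>0$:
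\begin{enumerate}
\item[(I)] $g(x)=\alpha_jb_j^x$ for $x\equiv j\pmod2$;
\item[(II)] $g(x)=\alpha_jb^x$ for $x\equiv j\pmod4$, where $\alpha_j=\alpha_{j+2}$ whenever both are non-zero.
\end{enumerate}
\end{defn}

Elementary functions have defect zero everywhere. The two types resemble the product type and pure affine constraints in the dichotomy of \citet{DGJ}. That dichotomy does not apply directly, since here every factor involves all coordinates and every free coordinate must be ambiguous.

\subsection{Encoding factors in binary strings}
The devices in this subsection, namely additional ones, complementary pairs and twin coordinates, come from \citet{MS}.

Let $n\geq4$ be even. For $\nu,\mu\in\{0,1\}^n$, put $\Delta_\nu(\mu)=H(\nu,\mu)-n/2$.

\begin{defn}
A \emph{probe} $[\nu,a]$ consists of a string $\nu\in\{0,1\}^n$ and an integer $a\geq n/2$. Its \emph{distance} from $\mu$ is $a+\Delta_\nu(\mu)$. The \emph{weight} of a multiset of probes at $\mu$ is the product of the values of $f$ at these distances. The multiset is \emph{balanced} if in each coordinate exactly half of its strings have a one.
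\end{defn}

\begin{fact}\label{fact:probe}
From a balanced multiset of at least four probes one can construct $B$ whose medians correspond to the strings in $\{0,1\}^n$, with the same weights.
\end{fact}
\begin{proof}
Give each probe $[\nu,a]$ its own $a-n/2$ new coordinates, in which it has ones (its \emph{additional ones}) and all other strings have zeros. Medians vanish on the new coordinates, and the original coordinates are ambiguous.
\end{proof}

Identify strings with sets of coordinates, and write
\[d=|\mu|-n/2,\qquad s_i=(-1)^{\mu[i]},\qquad s_S=\sum_{i\in S}s_i.\]
Then $\Delta_S(\mu)=d+s_S$. If $\overline S$ is the complement of $S$, the pair $[S,a],[\overline S,b]$ is balanced and has weight
\begin{equation}\label{eq:pair}
f(a+d+s_S)\,f(b-d-s_S).
\end{equation}

Group the coordinates into \emph{twins} $i,i'$ for $i\in[n/2]$. Call $\mu$ \emph{consistent} if $s_{i'}=-s_i$ for all $i$. Consistent strings have $d=0$ and correspond to assignments of the \emph{variables} $s_1,\ldots,s_{n/2}$. On these strings, $s_S$ can be made any signed sum of distinct variables. The vertices of $G$ will always be among the unprimed coordinates.

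\subsection{Using the zeros of $f$}

\begin{lemma}\label{lem:filter}
Let $p\in\{2,4\}$ and $y\geq3n$, and suppose that exactly one of $f(y)$, $f(y+p)$ is zero. Put
\[\Gamma(t)=\prod_{|a-y|\leq2n,\ f(a)>0}f(a+t)f(a-t).\]
Then $\Gamma(0)>0$, and $\Gamma(t)\Gamma(t')=0$ whenever $|t|,|t'|\leq n$ and $|t-t'|\in\{2,p\}$. Consequently
\begin{equation}\label{eq:filter}
\Gamma(d)\prod_{i\in[n/2]}\Gamma(d+s_i+s_{i'})
\end{equation}
is a positive constant on consistent strings and is zero on all others.
\end{lemma}
\begin{proof}
Clearly $\Gamma(0)>0$. Suppose $\Gamma(t)\Gamma(t')>0$, and let $a\in[y,y+p]$ have $f(a)>0$. Then $f(a+t)>0$ and $|a+t-y|\leq2n$, so $f(a+t-t')>0$. By symmetry, $f(a+t'-t)>0$. Start at whichever of $y,y+p$ has positive value and move to the other in steps of $|t-t'|$. This shows that both values are positive, a contradiction. Finally, an inconsistent string has $s_i+s_{i'}=\pm2$ for some $i$.
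\end{proof}

For $|j|\leq1$, the function $\Gamma(d+s_S+j)$ is a product of factors of the form \eqref{eq:pair}, so it is the weight of a balanced multiset. From now on, $c_1\geq24$ is a sufficiently large absolute constant.

\begin{lemma}\label{lem:inf}
Let $N\geq c_1\sigma$, and suppose that $\delta(N)$ or $\delta(N+2)$ is infinite. In time $N^{O(1)}$ one can construct $B$ and $W>0$ such that exactly $\#(G,K)$ medians have weight $W$ and the rest have weight $0$.
\end{lemma}
\begin{proof}
A tree of binary adders gives a circuit with $O(\sigma)$ AND and NOT gates which tests whether $\cut(s)\geq K$. Replace each gate $z=x_1\wedge x_2$ by the requirement that each of
\[\{z,z_1,\overline{x_1}\},\qquad\{z,z_2,\overline{x_2}\},\qquad\{z_1,z_2,z_3\}\]
contain exactly one true literal, where $z_1,z_2,z_3$ are new variables. With truth values $0$ and $1$, this says $z+z_1=x_1$, $z+z_2=x_2$ and $z_1+z_2+z_3=1$. For each $x_1,x_2$ there is exactly one solution, and it has $z=x_1x_2$.

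Represent the two literals of each variable by twins, with the sign $+1$ meaning true. Then $n=O(\sigma)$, so Lemma~\ref{lem:filter} applies with $p=4$ and $y\in\{N,N+2\}$. Multiply \eqref{eq:filter} by $\Gamma(d+s_S+1)$ for each triple $S$ above, and by $\Gamma(d+s_o-1)$ for the output literal $o$. On a consistent string, each new factor is $\Gamma(0)$ if its requirement holds. Otherwise it is $\Gamma(\pm2)$ or $\Gamma(4)$, and these are zero.
\end{proof}

\begin{lemma}\label{lem:local}
Let $N\geq c_1\sigma$, $0<\delta(N)<\infty$ and $\delta(N+2)<\infty$. Suppose that exactly one of $f(y)$, $f(y+2)$ is zero for some $y\in[N/2,2N]$. Given $t\geq1$, one can construct $B$ and $W>0$ in time $(Nt)^{O(1)}$ such that the medians of non-zero weight correspond bijectively to the $s\in\{\pm1\}^V$ and have weights $W(1+\delta(N))^{t\cut(s)}$.
\end{lemma}
\begin{proof}
We use $n\leq4\sigma$ coordinates, so $y\geq3n$. Include the factor \eqref{eq:filter} with $p=2$. Only consistent strings remain, and we add factors of the form \eqref{eq:pair} for each edge $ij$.

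If $f(N+2)>0$, use
\[f\bigl(N+2+(s_i\pm s_j)\bigr)\,f\bigl(N+2-(s_i\pm s_j)\bigr).\]
This equals $f(N)f(N+4)$ when $s_i=\pm s_j$, and $f(N+2)^2$ otherwise.

If $f(N+2)=0$, then $f(N+6)=0$ because $\delta(N+2)<\infty$. Introduce a new variable $x$ and the factor
\[f(N+1+\Sigma)\,f(N+3-\Sigma),\qquad\Sigma=s_i\pm s_j+x.\]
It equals $f(N)f(N+4)$ for $\Sigma\in\{3,-1\}$ and vanishes for $\Sigma\in\{1,-3\}$. Hence it forces $x=\pm s_is_j$. Force a second new variable $x^*$ to the same value. For $q$ attaining the maximum in Definition~\ref{def:defect}, use
\[f(N+2+x+x^*)\,f(N+q+2-x-x^*).\]
This equals $f(N+4)f(N+q)$ when $x=1$, and $f(N)f(N+q+4)$ when $x=-1$.

In both cases the last factor takes two positive values in ratio $1+\delta(N)$. Choose the sign so that the larger value occurs when $s_i\neq s_j$, and repeat that factor $t$ times.
\end{proof}

\section{Complexity of computing $Z(B,f)$}\label{sec:exact}

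We first give the algorithms and the reduction, and then combine them in Theorem~\ref{thm:exact}.

\begin{lemma}\label{lem:elem}
Given $B$ and an elementary function $g$, specified by its values at $0,\ldots,7$, one can compute $Z(B,g)$ in polynomial time.
\end{lemma}
\begin{proof}
Restrict all strings to the ambiguous coordinates. The original distance to the $i$th string is
\[h_i=e_i+|\nu_i|+|\mu|-2|\mu\cap\nu_i|,\]
where $e_i$ does not depend on $\mu$.

For type (I), fix $|\mu|=k$. This fixes the parity $j(i)$ of each $h_i$. The weight of $\mu$ is
\[\prod_ig(e_i+|\nu_i|+k)\prod_{t\in\mu}\gamma_t,\qquad\text{where }\gamma_t=\prod_{i:\,t\in\nu_i}b_{j(i)}^{-2}.\]
The $\gamma_t$ are rational if we take $b_j=1$ whenever $\alpha_j=0$. Summing over $|\mu|=k$ gives a multiple of an elementary symmetric polynomial in the $\gamma_t$, which is read off from $\prod_t(1+\gamma_tX)$.

For type (II), fix $|\mu|$ modulo $4$. Each $h_i$ then lies in one of two residue classes $j,j+2$, according to the parity of $|\mu\cap\nu_i|$. Thus $g(h_i)\neq0$ is an affine condition on $\mu$ over $\mathbb{F}_2$, and when it holds, $g(h_i)/b^{h_i}$ does not depend on $\mu$. Since $\sum_ih_i$ is the same for all medians, all non-zero weights are equal. The residue of $|\mu|$ modulo $4$ is specified by the parities of $\sum_t\mu[t]$ and $\sum_{t<t'}\mu[t]\mu[t']$. We therefore count the solutions of one quadratic equation on an affine space, using Theorem~\ref{thm:quad}. If there is a solution, we find one by fixing bits in turn, and evaluate its weight.
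\end{proof}

\begin{lemma}\label{lem:alg}
Suppose that $\delta(x)\leq\epsilon<\infty$ for $x_0\leq x\leq\ell$. Given $B$ and $x_0$, one can approximate $Z(B,f)$ within $e^{\epsilon L^2}$ in deterministic time $L^{O(x_0+1)}$. When $\epsilon=0$ the answer is exact.
\end{lemma}
\begin{proof}
If $\ell<x_0+8$, enumerate the medians. Otherwise we construct an elementary $g$ which has the same zeros as $f$ on $[x_0+3,\ell]$ and satisfies $|\log(f/g)|\leq\epsilon\ell^2$ at the other points of this interval. As $\epsilon$ is finite, the zero set of $f$ has period $4$ on $[x_0,\ell+4]$.

Suppose first that it has period $2$. On a parity class where $f$ is positive, the second differences of $\phi$ with step $2$ are at most $\epsilon$ in absolute value. On that class let $g$ be the geometric sequence through the first two values of $f$. On a class where $f$ vanishes, let $g=0$. Then $g$ has type (I), and summing the differences twice gives the bound.

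Otherwise there is $x_1\in[x_0,x_0+3]$ with $f(x_1)>0=f(x_1+2)$. Put $R(x)=\phi(x+4)-\phi(x)$. By Definition~\ref{def:defect}, $|R(x+q)-R(x)|\leq\epsilon$ whenever $x\equiv x_1\pmod4$, $x_1\leq x\leq\ell-4$, $q\in\{1,3,4\}$ and $f(x+q)>0$. Hence $|R(x)-R(x_1)|\leq\epsilon\ell/4$ for all $x\in[x_1,\ell-4]$ with $f(x)>0$. Set
\[\lambda=\begin{cases}\bigl(f(x_1+3)/f(x_1+1)\bigr)^2&\text{if }f(x_1+1)f(x_1+3)>0,\\ f(x_1+4)/f(x_1)&\text{otherwise.}\end{cases}\]
In the first case $|\log\lambda-R(x_1+1)|\leq\delta(x_1+1)$, so in both cases $|\log\lambda-R(x_1)|\leq2\epsilon$. Let $g=f$ on $[x_1,x_1+3]$, and extend it by $g(x+4)=\lambda g(x)$. Then $g$ has type (II). Each of at most $\ell/4$ steps changes $\log(f/g)$ by at most $\epsilon(\ell/4+2)$, which gives the bound.

At most $m(\ell+1)^{x_0+3}$ medians lie at distance less than $x_0+3$ from some $\nu_i$. Compute $Z(B,g)$ by Lemma~\ref{lem:elem}, enumerate these medians, and replace their $g$-weights by their $f$-weights. For every other median the two weights agree within $e^{\epsilon m\ell^2}$.
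\end{proof}

When $\epsilon=0$, the function $g$ in this proof does not depend on $\ell$. Hence $\delta$ is eventually zero if and only if $f$ eventually agrees with an elementary function. The next proof uses polynomial interpolation, in the manner of \citet{Val}.

\begin{lemma}\label{lem:exacthard}
If $N\geq c_1\sigma$ and $\delta(N)>0$, then $\#(G,K)$ can be computed in time $N^{O(1)}$ with an oracle for $Z(\cdot,f)$.
\end{lemma}
\begin{proof}
If $\delta(N)$ or $\delta(N+2)$ is infinite, apply Lemma~\ref{lem:inf}. Otherwise $f(N)f(N+4)>0$. If $f(N+2)=0$, apply Lemma~\ref{lem:local} with $y=N$ and $t=1,\ldots,|E|+1$. This gives a non-singular Vandermonde system for the numbers of cuts of each size.

Now suppose $f(N+2)>0$. Put $F(t)=f(N+2+t)f(N+2-t)$. Then $F(0)>0$ and $F(\pm2)=\theta F(0)$, where $\theta>0$ and $\theta\neq1$. Take $n=2|V|$ and
\[P_1=F(d),\quad P_2=F(d+2),\quad P_3=F(d-2),\quad P_4=\prod_{i\in V}F(d+s_i+s_{i'}),\quad P_5=\prod_{ij\in E}F(d+s_i+s_j).\]
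Each $P_k$ is a product of factors \eqref{eq:pair}, so the oracle gives $\sum_\mu\prod_kP_k(\mu)^{t_k}$ for any positive integers $t_1,\ldots,t_5$.

The value of $P_k$ is determined by $d$ and by how many of its factors have each of the arguments $d-2,d,d+2$. Its non-zero values therefore lie in a computable list of $R_k\leq(n+1)(\sigma+1)^2$ distinct non-zero numbers. Let each $t_k$ range over $[R_k]$. We obtain a linear system whose unknowns count the strings $\mu$ with each prescribed tuple of non-zero values $(P_1,\ldots,P_5)$. Its matrix is a tensor product of five non-singular Vandermonde matrices, so we can solve it in polynomial time.

Consider the tuple
\[\bigl(F(0),\ \theta F(0),\ \theta F(0),\ F(0)^{|V|},\ \theta^{|E|-j}F(0)^{|E|}\bigr).\]
Given the first three values, each factor of $P_4$ and $P_5$ is $F(0)$ if its two signs differ, and $\theta F(0)$ if they agree. The fourth value then says that $\mu$ is consistent, and the fifth that $\cut(s)=j$. Conversely, consistent strings have $d=0$ and attain the first four values. So this tuple counts the $s\in\{\pm1\}^V$ with $\cut(s)=j$.
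\end{proof}

\begin{thm}\label{thm:exact}
Let $f$ be any weight function, and let $D=\{x:\delta(x)>0\}$.
\begin{enumerate}
\item[(a)] If $D$ is finite, that is, if $f$ is eventually elementary, then $Z(B,f)$ can be computed in polynomial time.
\item[(b)] If $D$ is polynomially dense, then computing $Z(B,f)$ is \#P-hard.
\item[(c)] Under \ETH, the converses of (a) and (b) hold.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) is Lemma~\ref{lem:alg} with $\epsilon=0$. For (b), search for the least $N\in D$ with $N\geq c_1\sigma$. By density $N=\sigma^{O(1)}$, so Lemma~\ref{lem:exacthard} and Theorem~\ref{thm:countcut} apply.

Suppose that $D$ is infinite and $Z(B,f)$ is computable in polynomial time. The same search, together with Theorem~\ref{thm:cut}, gives an algorithm for 3SAT. For each $N\in D$, it takes time $N^{O(1)}$ on all formulas with at most $N/(c_0c_1)$ clauses. This contradicts \ETH.

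Finally, suppose that $D$ is not polynomially dense and that 3SAT with $k$ clauses reduces to $Z(\cdot,f)$ in time $k^b$. Answer each query by Lemma~\ref{lem:alg}, with $\epsilon=0$ and the least valid $x_0$. There are infinitely many $X$ with $D\cap[X,X^{2b}]=\emptyset$. For formulas with at most $X^2$ clauses, every query has $L\leq X^{2b}$ and so $x_0\leq X$. The total time is $2^{O(X\log X)}$, again contradicting \ETH.
\end{proof}

\begin{example}
Part (b) covers $x!$ and every other strictly log-convex or strictly log-concave weight. Part (a) covers the indicator function of the multiples of $4$. If $f(x)=2$ when $x$ is a tower of twos and $f(x)=1$ otherwise, then under \ETH{} the problem is neither polynomial time nor \#P-hard. The intermediate case, which is of the kind found by \citet{Lad}, therefore cannot be removed.
\end{example}

\section{Set-up for results on approximation}\label{sec:setup2}

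\subsection{Gap instances}

\begin{defn}
A \emph{gap instance} for $(G,K)$ is a multiset $B$ together with a rational $\Theta>0$. If $\#(G,K)>0$, some median must have weight at least $2\Theta$. If $\#(G,K)=0$, every median must have weight at most $\Theta$.
\end{defn}

As in \citet{MS}, a gap is amplified by repeating the strings.

\begin{lemma}\label{lem:amp}
Fix $0<\epsilon\leq1$. Given a gap instance, one can decide whether $\#(G,K)>0$ in polynomial time with one call to an approximation within $2^{L^{1-\epsilon}}$. One can also decide this with one-sided error at most $1/2$, using one call to a polynomial time sampler.
\end{lemma}
\begin{proof}
Let $L_0$ be the size of $B$, and repeat each string $t=(4L_0)^{\lceil1/\epsilon\rceil}$ times. The medians are unchanged, their weights are raised to the power $t$, and the size becomes $L=tL_0$. The partition function is at least $2^t\Theta^t$ if $\#(G,K)>0$, and at most $2^{L_0}\Theta^t$ otherwise. Both $L_0$ and $L^{1-\epsilon}$ are at most $t/4$, so the approximation separates the two cases.

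In the first case, the medians of original weight at most $\Theta$ have total probability at most $2^{L_0-t}\leq1/4$. A sampler then returns a heavier median with probability at least $1/2$. In the second case there is no heavier median.
\end{proof}

For the rest of this section, $N\geq c_1\sigma$ is sufficiently large and $\delta(N)\geq\delta_0$, where $0<\delta_0\leq1$ is rational. Call $N$ \emph{regular} if there is no $y\in[N/2,2N]$ for which exactly one of $f(y)$, $f(y+2)$ is zero.

\begin{fact}\label{fact:irreg}
If $N$ is not regular, a gap instance can be constructed in time $(N/\delta_0)^{O(1)}$.
\end{fact}
\begin{proof}
If $\delta(N)$ or $\delta(N+2)$ is infinite, use Lemma~\ref{lem:inf} with $\Theta=W/2$. Otherwise use Lemma~\ref{lem:local} with $t=\lceil1/\delta_0\rceil$ and $\Theta=W(1+\delta(N))^{t(K-1)}$.
\end{proof}

\subsection{Cancelling a probe}
Now let $N$ be regular. Since $\delta(N)>0$, there is $p\in\{1,2\}$ such that on $[N/2,2N]$ we have $f(x)>0$ exactly when $x\equiv N\pmod p$. The values of $f$ have polynomially many digits, so there is an integer $C$, depending only on $f$, with $|\phi|\leq N^C$ on $[0,2N]$.

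Suppose that a positive integer $r$ and even positive integers $n,T$ satisfy
\begin{equation}\label{eq:par}
2\sigma\leq n\leq N/8,\qquad rT\leq N/8,\qquad2^r\beta^2N^{C+4}\leq\delta_0T^{r-1},\qquad\text{where }\beta=\sum_{i\leq r}\binom ni.
\end{equation}
They will be chosen in Proposition~\ref{prop:gap}.

Call $\mu$ \emph{live} if $d\equiv0\pmod p$. Call $[\nu,a]$ \emph{admissible} if $a+|\nu|\equiv N\pmod p$ and $|a-N|\leq N/4$. The distance of an admissible probe lies in $[N/2,2N]$ and is congruent to $N+d$ modulo $p$. Its weight is thus positive on live strings and zero on the others.

The next lemma embeds many copies of a given probe in a multiset of nearly constant weight. Deleting those copies then acts as a negative multiplicity.

\begin{lemma}\label{lem:cancel}
There is an integer $M\geq N^3/\delta_0$ with the following property. For each admissible $[\nu,a]$ with $|a-N|\leq N/8$, there is a balanced multiset $\mathcal N(\nu,a)$ of admissible probes which contains at least $M$ copies of $[\nu,a]$, and the logarithm of whose weight varies by at most $\delta_0M/N^3$ over the live strings. Both can be computed in time $(N\beta T^r)^{O(1)}$.
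\end{lemma}
\begin{proof}
We first smooth $\phi$ until it is nearly a polynomial. Let $j_0$ be a most frequent value of $j_1+\cdots+j_r$ over the tuples in $\{0,\ldots,T-1\}^r$, and let $M$ be its frequency. Then $M\geq T^{r-1}/r\geq N^3/\delta_0$. Summing over these tuples, put
\[\Phi(x)=\sum_{j_1,\ldots,j_r}\phi(x+j_1+\cdots+j_r-j_0).\]
Write $\nabla\Phi(x)=\Phi(x+1)-\Phi(x)$. Each difference makes one of the $r$ sums telescope, so
\[\nabla^r\Phi(x)=\sum_{i=0}^r(-1)^{r-i}\binom ri\phi(x+iT-j_0).\]
For $|x-a|\leq n/2$ this is at most $2^rN^C$ in absolute value. Let $Q$ be the polynomial of degree less than $r$ which agrees with $\Phi$ at $r$ consecutive integers starting at $x_0=a-n/2$. For $0\leq j\leq n$, Newton's formula gives
\begin{equation}\label{eq:newton}
|(\Phi-Q)(x_0+j)|=\left|\sum_{i=0}^{j-r}\binom{j-1-i}{r-1}\nabla^r\Phi(x_0+i)\right|\leq\binom jr2^rN^C\leq\beta2^rN^C.
\end{equation}

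Next we average out $Q$ with the standard linear construction of $r$-wise independent bits \citep[compare][]{ABI}. Take $q$ with $\beta<2^q\leq2\beta$. As in the Gilbert--Varshamov bound, choose $h_1,\ldots,h_n\in\mathbb{F}_2^q$ greedily so that none is a sum of fewer than $r$ earlier ones, the empty sum included. At most $\beta$ vectors are excluded at each step. Any $r$ or fewer of the $h_i$ are linearly independent. Hence, for uniform $z\in\mathbb{F}_2^q$, any $r$ or fewer bits of $\gamma_z=(z\cdot h_1,\ldots,z\cdot h_n)$ are independent and uniform.

Form the multiset of the probes
\[[\nu\oplus\gamma_z,\ a+j_1+\cdots+j_r-j_0]\]
over all $z$ and all tuples. The sum of $\phi$ over their distances from $\mu$ is
\begin{equation}\label{eq:sum}
\sum_z\Phi\bigl(x_0+|\mu\oplus\nu\oplus\gamma_z|\bigr).
\end{equation}
If $\Phi$ is replaced by $Q$, the summand is a fixed polynomial of degree less than $r$ in the bits of $\mu\oplus\nu\oplus\gamma_z$, so the sum does not depend on $\mu$. By \eqref{eq:newton} and \eqref{eq:par}, the sum \eqref{eq:sum} therefore varies by at most
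\[4\beta^22^rN^C\leq4r\delta_0M/N^4\leq\delta_0M/N^3.\]

Obtain $\mathcal N(\nu,a)$ by discarding the inadmissible probes. There are none if $p=1$. If $p=2$, their distances from a live string are zeros of $f$, so they contribute $0$ to \eqref{eq:sum}. Since $T$ is even, exactly half of the tuples are then discarded for each $z$. In both cases each $z$ keeps the same number of probes, so $\mathcal N(\nu,a)$ is balanced. Finally, $z=0$ supplies $M$ copies of $[\nu,a]$.
\end{proof}

\subsection{Distinguishing the large cuts}
Put $v(x)=\phi(x-2)-2\phi(x)+\phi(x+2)$. Then
\[|v(N+2)|=\log(1+\delta(N))\geq\delta_0/2.\]

\begin{lemma}\label{lem:gap}
Let $a\equiv N\pmod p$ with $|a-N|\leq N/10$. Let $\R$ be a non-empty multiset of strings in $\{0,1\}^n$, each with an even number of ones. Let $\xi=\pm1$, let $\Lambda\geq\delta_0/4$ be rational, and put
\[u(\mu)=\frac{\xi}{|\R|}\sum_{\nu\in\R}v\bigl(a+\Delta_\nu(\mu)\bigr).\]
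Suppose that
\begin{enumerate}
\item[(i)] $u(\mu)\leq(1+\frac1{10\sigma})\Lambda$ for every live $\mu$, and
\item[(ii)] every $s\in\{\pm1\}^V$ extends to a live $\mu$ with $u(\mu)\geq(1-\frac1{10\sigma})\Lambda$.
\end{enumerate}
Then a gap instance can be constructed in time $(N\beta T^r|\R|)^{O(1)}$.
\end{lemma}
\begin{proof}
Give a probe the \emph{value} $\phi(\text{distance from }\mu)$, and extend this linearly to integer combinations of probes. Fix $\nu\in\R$ and an edge $ij$. Let $\nu^i,\nu^j,\nu^{ij}$ be $\nu$ with the indicated bits flipped, and put
\begin{align*}
X&=[\nu^i,a+1]+[\nu^i,a-1]+[\nu^j,a+1]+[\nu^j,a-1]-2[\nu^{ij},a]-2[\nu,a],\\
Y&=[\nu,a+2]+[\nu,a-2]-2[\nu,a].
\end{align*}
All these probes are admissible. In each of $X$ and $Y$, and in every coordinate, the positive terms have as many ones and as many zeros as the negative terms.

Write $x=a+\Delta_\nu(\mu)$ and $t_i=(-1)^{\mu[i]+\nu[i]}$. The value of $Y$ is $v(x)$. The value of $X$ is
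\[\sum_{k\in\{i,j\}}\bigl(\phi(x+t_k+1)+\phi(x+t_k-1)\bigr)-2\phi(x+t_i+t_j)-2\phi(x),\]
which is $0$ if $t_i=t_j$ and $v(x)$ otherwise. Take $X$ if $\nu[i]=\nu[j]$, and $Y-X$ if not. This combination has value $v(x)$ when $s_i\neq s_j$ and value $0$ otherwise. Sum over $\nu$ and $ij$, and multiply by $\xi$. The result has value $|\R|u(\mu)\cut(s)$, and it has at most $6\sigma|\R|$ negative terms, counted with multiplicity.

Replace each positive term by $M$ copies of its probe. Replace each negative term by the multiset which Lemma~\ref{lem:cancel} gives for its probe, with $M$ copies of that probe deleted. The union is balanced, so Fact~\ref{fact:probe} turns it into an instance $B$. Strings which are not live have weight zero.

Let $\mu_0$ be a consistent string whose cut is empty, and put $\Omega=M|\R|\Lambda\geq N^3/4$. For every live $\mu$,
\[\left|\log\frac{w(\mu)}{w(\mu_0)}-M|\R|u(\mu)\cut(s)\right|\leq6\sigma|\R|\frac{\delta_0M}{N^3}\leq\frac\Omega{10}.\]
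Recall that $K\leq\sigma$. If $\#(G,K)>0$, then by (ii) some median has weight at least $w(\mu_0)e^{\Omega(K-1/5)}$. Otherwise, by (i), all weights are at most $w(\mu_0)e^{\Omega(K-4/5)}$. Take for $\Theta$ a rational number within a factor $2$ of $w(\mu_0)e^{\Omega(K-1/2)}$.
\end{proof}

\begin{prop}\label{prop:gap}
Fix a positive integer $c$ and a sufficiently large even integer $A$. The following hold for all sufficiently large $N$, regular or not.
\begin{enumerate}
\item[(a)] If $N\geq\sigma^4$ and $\delta(N)\geq N^{-c}$, a gap instance can be constructed deterministically in time $N^{O(1)}$.
\item[(b)] Let $r=\lfloor N/(8A^4)\rfloor$. If $N\geq32A^3\sigma$ and $\delta(N)\geq2^{-r}$, a gap instance can be constructed with probability at least $0.99$ in time $A^{O(r)}$. The implied constant does not depend on $A$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $\delta_0=N^{-c}$ in (a) and $\delta_0=2^{-r}$ in (b). In both cases $N\geq c_1\sigma$, so by Fact~\ref{fact:irreg} we may assume that $N$ is regular.

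(a) Let $n=2\sigma$, fix an integer $r>2(C+c+5)$, and let $T$ be the largest even integer not exceeding $N/(8r)$. Since $\beta\leq(n+1)^r=O(N^{r/4})$, the conditions \eqref{eq:par} hold.

Start with $a=N+2$. While some $x\equiv N\pmod p$ has $|x-a|\leq n$ and $|v(x)|>(1+\frac1{20\sigma})|v(a)|$, replace $a$ by $x$. Each test compares two rational numbers raised to powers $O(\sigma)$. The quantity $|v(a)|$ starts at $N^{-c}/2$ or more, and is at most $4N^C$ while $|a-N|\leq N/8$. So the process stops after $O(\sigma\log N)$ steps, having moved $a$ by $O(\sigma^2\log N)=o(N)$.

Let $\R$ consist of the zero string, and let $\xi$ be the sign of $v(a)$. Choose a rational $\Lambda$ between $|v(a)|$ and $(1+\frac1{20\sigma})|v(a)|$. Now $u(\mu)=\xi v(a+d)$. Condition (i) of Lemma~\ref{lem:gap} holds because the process stopped. Condition (ii) holds because a consistent extension of $s$ has $d=0$.

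(b) Let $n=Ar$ and $T=A^4$. Then $2\sigma\leq N/(16A^3)\leq n\leq N/8$ and $\beta\leq(eA)^r$. The last condition in \eqref{eq:par} follows from $A^4N^{C+4}\leq(A/(2e))^{2r}$, which holds for $A\geq6$ and large $N$.

Put $a=N+2$, and choose $\nu$ uniformly among the strings with $\nu[i]=\nu[i']$ for all $i$. Let $j(\mu)$ be the number of $i$ with $\mu[i]=\mu[i']$. Then $\Delta_\nu(\mu)$ is a sum of $j(\mu)$ independent uniform signs. Hence the expectation of $v(a+\Delta_\nu(\mu))$ is a number $U_{j(\mu)}$ depending only on $j(\mu)$, and $U_0=v(a)$. Moreover, $\mu$ is live exactly when $p$ divides $j(\mu)$.

For the multiples $j$ of $p$ in $[0,n/2]$, compute rational numbers $\tilde U_j$ within $\tau=\delta_0/(100\sigma)$ of the binomial averages $U_j$. Let $j^*$ maximize $|\tilde U_j|$. Put $\Lambda=|\tilde U_{j^*}|\geq\delta_0/4$, and let $\xi$ be the sign of $\tilde U_{j^*}$.

Let $\R$ consist of $N^{2C+4}/\delta_0^2$ independent choices of $\nu$. By the inequality of \citet{Hoe}, a given $\mu$ has $|u(\mu)-\xi U_{j(\mu)}|>\tau$ with probability at most $2\exp(-|\R|\tau^2/(32N^{2C}))$. This is less than $2^{-n}/100$ for large $N$. So, with probability at least $0.99$, every live $\mu$ satisfies
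\[|u(\mu)-\xi\tilde U_{j(\mu)}|\leq2\tau\leq\Lambda/(10\sigma).\]
This gives (i). It also gives (ii), because whatever the unprimed bits are, the primed bits can be chosen so that $j(\mu)=j^*$.
\end{proof}

\section{Stochastic Approximations for $Z(B,f)$}\label{sec:approx}

\begin{thm}\label{thm:np}
Let $f$ be any weight function.
\begin{enumerate}
\item[(a)] Suppose that $\{x:\delta(x)\geq x^{-c}\}$ is polynomially dense for some $c$. Then, for every $\epsilon>0$, it is NP-hard to approximate $Z(B,f)$ within $2^{L^{1-\epsilon}}$. Unless RP=NP, there is no randomized polynomial time approximation within this factor and no polynomial time sampler.
\item[(b)] If there is no such $c$, then under \ETH{} approximation within $2$ is not NP-hard.
\end{enumerate}
\end{thm}
\begin{proof}
(a) We may take $c$ to be an integer and $\epsilon\leq1$. By density, a search finds a sufficiently large $N\geq\sigma^4$ with $\delta(N)\geq N^{-c}$ and $N=\sigma^{O(1)}$. Apply Proposition~\ref{prop:gap}(a), Lemma~\ref{lem:amp} and Theorem~\ref{thm:cut}. A randomized approximation would give NP $\subseteq$ BPP, which implies RP=NP \citep{Ko}.

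(b) Lemma~\ref{lem:alg}, with $\epsilon=1/(2L^2)$ and the least valid $x_0$, always approximates within $2$. Suppose that 3SAT with $k$ clauses reduces to this task in time $k^b$. By assumption, there are infinitely many $X$ such that $\delta(x)<x^{-6b}$ throughout $[X,X^{2b}]$. For formulas with at most $X^2$ clauses, every query has $L\leq X^{2b}$. Then $X^{-6b}\leq1/(2L^2)$, so $x_0\leq X$. The total time is $2^{O(X\log X)}$, contradicting \ETH.
\end{proof}

\begin{rem}
The inapproximability theorems of \citet{MS} assume that $f$ is strictly log-concave and that
\[\frac{f(x-2)f(x+1)^3f(x+2)^3f(x+5)}{f(x-1)f(x)^3f(x+3)^3f(x+4)}\]
stays away from $1$. The logarithm of this ratio is $v(x)-v(x+1)-v(x+2)+v(x+3)$. Their hypothesis thus bounds $\delta$ below by a constant at one of any four consecutive large integers, so it is a special case of Theorem~\ref{thm:np}(a).
\end{rem}

Much smaller defects still exclude an FPRAS. Say that $\delta$ \emph{decays exponentially} if there is $c>0$ with $\delta(x)\leq2^{-cx}$ for all large $x$.

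\begin{thm}\label{thm:fpras}
Let $f$ be any weight function.
\begin{enumerate}
\item[(a)] If $\delta$ does not decay exponentially, then under \ETH{} there is no FPRAS for $Z(B,f)$.
\item[(b)] If $\delta$ decays exponentially, then for $0<\epsilon\leq1$ one can approximate $Z(B,f)$ within $1+\epsilon$ in deterministic time $L^{O(\log(L/\epsilon))}$.
\item[(c)] If $\delta$ decays exponentially and $f$ is positive and log-concave, then there is an FPRAS.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Suppose there is an FPRAS, and fix a large even $A$. Infinitely many $N$ satisfy $\delta(N)\geq2^{-r}$, where $r=\lfloor N/(8A^4)\rfloor$. Given a formula with $k$ clauses, find the least sufficiently large such $N$ with $N\geq32A^3c_0k$. Theorem~\ref{thm:cut}, Proposition~\ref{prop:gap}(b) and Lemma~\ref{lem:amp} then decide the formula with error less than $1/3$. For each large such $N$, put $k=\lfloor N/(32A^3c_0)\rfloor$. On all formulas with at most $k$ clauses, the time is $A^{O(r)}=2^{O(k\log A/A)}$. For large $A$ this contradicts \ETH.

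(b) For some $x_0=O(\log(L/\epsilon))$ we have $\delta(x)\leq\epsilon/(2L^2)$ for all $x\geq x_0$. Apply Lemma~\ref{lem:alg}.

(c) Put $\kappa(x)=2\phi(x)-\phi(x-1)-\phi(x+1)\geq0$. Since
\[\kappa(x+1)+2\kappa(x+2)+\kappa(x+3)=\log(1+\delta(x)),\]
$\kappa$ decays exponentially. Hence $\psi(x)=\sum_{y>x}(y-x)\kappa(y)$ satisfies $0\leq\psi(x)\leq C'\rho^x$ for some constants $C'$ and $\rho<1$. The second difference of $\psi$ is $\kappa$, so $\phi+\psi$ is affine. All medians have the same total distance, and therefore
\[w(\mu)=We^{-\Psi(\mu)},\qquad\Psi(\mu)=\sum_i\psi(H(\nu_i,\mu)),\]
with $W$ independent of $\mu$.

Let $n$ be the number of ambiguous coordinates. The mean of $\Psi$ over the medians is at most $\tau=mC'((1+\rho)/2)^n$. If $\tau>\epsilon/20$, then $2^n$ is polynomial in $m/\epsilon$, and we enumerate the medians. Otherwise we return $2^nw(\mu)$ for a uniformly random median $\mu$. By Jensen's inequality, $Z(B,f)/(2^nW)\in[e^{-\epsilon/20},1]$. By Markov's inequality, $w(\mu)/W\in[e^{-\epsilon/5},1]$ with probability at least $3/4$. In that event the answer is within $e^{\epsilon/5}\leq1+\epsilon$.
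\end{proof}

For rational $0<\rho<1$, the weight $1-\rho^{x+1}$ is strictly log-concave and has defect of order $\rho^x$. It is \#P-hard to compute with exactly, yet it has an FPRAS. So the exponential threshold in (a) is best possible. The next result shows that log-concavity cannot simply be dropped from (c).

\begin{prop}\label{prop:sharp}
Let $f(x)=1+2^{-x}$ when $x$ is a power of two, and $f(x)=1$ otherwise. Its defect decays exponentially, but under \ETH{} there is no FPRAS for $Z(B,f)$.
\end{prop}
\begin{proof}
Clearly $\delta(x)=O(2^{-x})$. Take a simple graph with an even number $n\geq4$ of vertices and edge set $E\neq\emptyset$, and let $2\leq k\leq n$. Let $N\in[4k,8k)$ be a power of two, and put $\theta=f(N)$.

Use $2|E|$ copies of the zero string, each with $N-k$ additional ones, and the indicator string of each edge, with $N-k+2$ additional ones. Balance them by their complements, each with $P+1$ additional ones, where $P$ is the least power of two exceeding $n+1$. The complements have distances strictly between $P$ and $2P$, so they contribute factors $1$. All other distances exceed $N/2$, and $f(x)\leq\sqrt\theta$ for $x>N/2$ with $x\neq N$.

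If $|\mu|=k$ and $\mu$ spans $j$ edges, then $w(\mu)=\theta^{2|E|+j}$. If $|\mu|\neq k$, then $w(\mu)\leq\theta^{2|E|}$. After each string is repeated $2^N(n+4)$ times, an FPRAS therefore detects a $k$-clique in time $2^{O(k)}n^{O(1)}$.

Now split a 3SAT formula into $k$ groups of at most $q$ clauses. Take as vertices the satisfying assignments of each group, and join compatible assignments of different groups. This graph has at most $8^qk$ vertices, and it has a $k$-clique exactly when the formula is satisfiable. For a large constant $q$, the time bound contradicts \ETH.
\end{proof}

\section{Stochastic Approximations for $Z(B,x!)$}\label{sec:fact}

\begin{thm}\label{thm:fact}
For every $\epsilon>0$, it is NP-hard to approximate $Z(B,x!)$ within $2^{L^{1-\epsilon}}$, while approximation within $e^L$ is possible in polynomial time. Unless RP=NP, the most parsimonious scenarios on a star tree have neither an FPRAS nor an FPAUS, under the substitution model or under the Single Cut-or-Join model.
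\end{thm}
\begin{proof}
For $f(x)=x!$ and $x\geq1$,
\[\delta(x)=\frac{(x+3)(x+4)}{(x+1)(x+2)}-1=\frac{4x+10}{(x+1)(x+2)}\geq\frac1x,\]
so Theorem~\ref{thm:np}(a) applies. For the Single Cut-or-Join model, let the coordinates be adjacencies with pairwise disjoint extremities. Every string is then a genome and every order of the mutations is allowed, so the scenarios are those counted by $Z(B,x!)$.

For the algorithm, let $S\leq L$ be the total distance from a median to the strings of $B$. If $S=0$, then $Z(B,x!)=1$. Otherwise, the bounds $(x/e)^x\leq x!\leq\ell^x$ for $x\leq\ell$ and the convexity of $x\log x$ show that every median satisfies
\[\ell^S\geq w(\mu)\geq\left(\frac S{em}\right)^S=\ell^S\left(\frac S{eL}\right)^S\geq\ell^Se^{-L}.\]
There are between $1$ and $2^\ell$ medians, so $\ell^S$ approximates $Z(B,x!)$ within $e^L$.
\end{proof}

\section{Conclusion}
Theorem~\ref{thm:fact} answers the approximation and sampling questions of \citet{MS} in the negative, assuming only RP$\neq$NP. For arbitrary weight functions, under \ETH, the defect determines when the partition function is computable in polynomial time, when it is \#P-hard, and when it is NP-hard to approximate. It also determines which positive log-concave weights have an FPRAS.

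We have not characterized the existence of an FPRAS for the remaining weights whose defect decays exponentially without vanishing eventually. All of them can be approximated in quasi-polynomial time. Theorem~\ref{thm:fpras}(c) and Proposition~\ref{prop:sharp} show that exponential decay alone does not decide the question.

\end{document}
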